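\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Partisan gerrymandering with any number of compact districts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mapmaker cuts a circle of $kn$ random voters into $k$ arcs of $n$ voters so as to win as many arcs as possible.
Alexeev and Mixon found the limiting distribution of the number of wins for $k=2$, and left open the rate of convergence for the probability of winning nothing.
For every $k$ and $j$, we show that the probability of winning at least $j$ districts converges at the exact rate $1/\sqrt n$, and we identify the leading constant.
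For $j=1$, the limit and the constant are explicit series.
We also determine this probability up to an absolute constant factor, uniformly in $k$, $n$ and $j$.
\end{abstract}

\section{Introduction}

How much can a partisan mapmaker gain if every district must have a nice shape?
Alexeev and Mixon~\cite{AM} studied this question in a model where $kn$ voters sit on a circle and vote by fair coin flips, and each of the $k$ districts is an arc of $n$ voters.
For $k=2$, they proved that the mapmaker wins both districts with probability $1/2-\Theta(1/\sqrt n)$, and wins neither with probability tending to $1/(1+e^\pi)$.
The mapmaker's average share of the districts therefore tends to about $73\%$.
They observed that their method gives no convergence rate for the second probability, and they did not treat $k\geq3$.

In this paper, we remove both limitations.
We find the first-order correction to the whole limiting distribution for every $k$, and we extend the formula $1/(1+e^\pi)$ to every $k$.
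We also give an estimate that is sharp up to constants with no restriction on the relative sizes of $k$ and $n$.
It shows, for example, that the mapmaker is more likely than a fixed map to win all $k$ districts by a factor of order $\min\{n,k^2\}$.

Our arguments draw on three lines of earlier work:
\begin{itemize}
\item
\textbf{Corrected diffusion approximations.}
Corrections of order $1/\sqrt n$ to Brownian approximations are well studied for one-dimensional walks~\cite{Siegmund,Keener,DTW}; see~\cite{Kennedy} for planar exit distributions.
Our walk has dimension $k-1$, is tied up in a loop, and must hit a set with corners.
The coupling of Koml\'os, Major and Tusn\'ady~\cite{KMT} bounds the error by $O(\log n/\sqrt n)$.
We combine their dyadic construction with Chatterjee's coupling of bridges~\cite{Chatterjee} and, in the spirit of~\cite{AGP}, a local analysis near the maximum.
\item
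\textbf{Moving sums.}
Shepp~\cite{Shepp} computed first-passage probabilities for moving sums on a line by cutting a Brownian path into non-colliding pieces.
We apply this idea on the circle, where the non-colliding motions are those of Hobson and Werner~\cite{HW}.
For $k=2$, our limiting process is one of the periodic processes of Shepp and Slepian~\cite{SS}; see also Ajne~\cite{Ajne}.
\item
\textbf{Extremes of stationary processes.}
Our uniform estimate follows the pattern of Pickands' double sum method~\cite{Pickands}, applied to a process with binomial marginals.
\end{itemize}

The next section states the main result and derives the explicit formulas.
The remaining claims are proved in Section~3, with the supporting lemmas deferred to Section~4.

\section{The model and main result}

In the \textbf{$(k,n)$-stochastic voter circle model}~\cite{AM}, $kn$ voters on a circle cast independent uniform votes in $\{\pm1\}$.
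A map divides them into $k\geq2$ arcs of $n$ voters, and an arc is won if its votes have positive sum.
Let $D_{k,n}$ denote the largest number of arcs won by any map.
A fixed map wins a binomial number $B_{k,n}$ of arcs, with $k$ trials and success probability
\[
p_n=\Pr(\text{$n$ votes have positive sum})\in[1/4,1/2].
\]

Cut the circle into $k$ consecutive \textbf{rows} of $n$ voters, indexed by $a\in\mathbb Z/k\mathbb Z$, and let $S_a(t)$ be the sum of the first $t$ votes in row $a$.
Let $W_a$ be independent standard Brownian motions on $[0,n]$, and put
\[
X_a(t)=S_a(n)-S_a(t)+S_{a+1}(t),
\qquad
Y_a(t)=W_a(n)-W_a(t)+W_{a+1}(t).
\]
Then $X(t)$ lists the margins in the map that cuts each row after $t$ voters, and $Y$ is its Gaussian counterpart.
The rules $X_a(t+n)=X_{a+1}(t)$ and $Y_a(t+n)=Y_{a+1}(t)$ extend both to stationary processes.
Given $1\leq j\leq k$, let $f(x)$ denote the $j$th largest coordinate of $x\in\mathbb R^k$, and put
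\[
M=\max_{t\in\{0,\ldots,n\}}f(X(t)),
\qquad
M^*=\max_{t\in[0,n]}f(Y(t)),
\qquad
h_n=\begin{cases}1&\text{if $n$ is odd}\\2&\text{if $n$ is even.}\end{cases}
\]
Since $M\equiv n\pmod 2$, we have $D_{k,n}\geq j$ precisely when $M\geq h_n$.

The law of $\Lambda_{k,j}=M^*/\sqrt n$ does not depend on $n$.
The coordinates of $Y(t)$ have average $Z=\frac1k\sum_aW_a(n)$ for every $t$.
This $N(0,n/k)$ variable is independent of the processes $Y_a-Y_{a'}$, which determine $M^*-Z$.
Hence $\Lambda_{k,j}$ has a strictly positive density with bounded derivative.
We write $q_{k,j}=\Pr(\Lambda_{k,j}>0)$, and we let $c_{k,j}>0$ denote the density at $0$.

\begin{theorem}[Main result]
\label{thm.main}
Let $k\geq2$ and $1\leq j\leq k$.
\begin{itemize}
\item[(a)]
For fixed $(k,j)\neq(2,2)$, as $n\to\infty$,
\[
\Pr(D_{k,n}\geq j)=q_{k,j}-\frac{h_nc_{k,j}}{\sqrt n}+O\bigg(\frac1{\sqrt n\,(\log n)^{1/4}}\bigg).
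\]
\item[(b)]
For each integer vector $m$ with $0=m_1<m_2<\cdots<m_k$, put
\[
\omega(m)=(-1)^{k-1}\cos\Big(\frac{2\pi}k\sum_am_a\Big),
\qquad
z(m)=\frac{2\pi}k\Big(\sum_{a<a'}(m_a-m_{a'})^2\Big)^{1/2}.
\]
Then, with $K_1$ denoting the modified Bessel function of the second kind,
\[
\lim_{n\to\infty}\Pr(D_{k,n}=0)=1-q_{k,1}=\frac k2\sum_m\omega(m)e^{-z(m)},
\qquad
c_{k,1}=\frac{k^{3/2}}{\sqrt{2\pi}}\sum_m\omega(m)z(m)K_1(z(m)).
\]
\item[(c)]
Put $u=\max\{j-kp_n,0\}/\sqrt k$.
For every $n\geq1$, with absolute implied constants,
\[
\Pr(D_{k,n}\geq j)=\Theta\Big(\min\{n,1+u^4\}\cdot\Pr(B_{k,n}\geq j)\Big).
\]
\end{itemize}
\end{theorem}

For $k=2$, the first series in (b) is geometric, and we obtain the rate left open in~\cite{AM}:
\[
\Pr(D_{2,n}=0)=\frac1{1+e^\pi}+\frac{h_nc_{2,1}+o(1)}{\sqrt n},
\qquad
c_{2,1}=2\sqrt\pi\sum_{m=1}^\infty(-1)^{m-1}mK_1(\pi m)\approx0.114.
\]
For $k=3$, the limit is approximately $0.0083$.
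The exception in (a) is necessary: $c_{2,2}=1/\sqrt\pi$, whereas the binomial formula in~\cite{AM} gives $\Pr(D_{2,n}=2)=\frac12-(h_n-\frac12+o(1))/\sqrt{\pi n}$.
Thus $\Pr(D_{k,n}\geq j)=q_{k,j}-\Theta(1/\sqrt n)$ in every case.
Part (c), together with Hoeffding's bound $\Pr(B_{k,n}\geq j)\leq e^{-2u^2}$, gives
\[
\Pr(D_{k,n}=k)=\Theta\big(\min\{n,k^2\}\,p_n^k\big),
\qquad
\frac{\E D_{k,n}}k=p_n+O\Big(\frac1{\sqrt k}\Big),
\]
uniformly in $k$ and $n$.
In particular, the mapmaker's advantage in average share disappears as $k$ grows.
We do not have a closed form for $q_{k,j}$ when $k\geq3$ and $j\geq2$, although (c) determines it up to an absolute factor.
We also do not claim that the remainder in (a) is optimal.

We now compute the constants in (b).
Take $n=1$ in the definition of $Y$.
Let $V$ be the projection of $W$ onto $H=\{v\in\mathbb R^k:\sum_av_a=0\}$, which is a standard Brownian motion in $H$ independent of $Z$.
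Define the shift $(\Pi v)_a=v_{a+1}$.
The determinant of $\Pi-I$ on $H$ has absolute value $k$, so we may write $V(1)=(\Pi-I)v$ for a unique $v\in H$.
The path $v+V(t)$ then runs from $v$ to $\Pi v$, and
\[
Y(t)=Z\mathbf 1+(\Pi-I)(v+V(t)).
\]
Put $L=k(x-Z)$.
Then $\Lambda_{k,1}<x$ precisely when $L>0$ and this path stays in the simplex
\[
\Delta_L=\{v\in H:v_{a+1}-v_a<L/k\text{ for all }a\in\mathbb Z/k\mathbb Z\}.
\]
Given $Z$, with $L>0$, the probability of this event is
\[
\Psi(L)=k\int_{\Delta_L}P_L(v,\Pi v)\,dv,
\]
where $P_L$ is the time-one transition density of Brownian motion killed on leaving $\Delta_L$.

In the coordinates $y_a=aL/k-v_a$, $1\leq a\leq k$, the simplex is the alcove $y_1<\cdots<y_k<y_1+L$, taken modulo multiples of $\mathbf 1$.
By~\cite{Berard}, an orthogonal basis of Dirichlet eigenfunctions of this alcove is
\[
\psi_m(v)=\det\big(e^{2\pi i\mu_{a'}y_a/L}\big)_{a,a'},
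\qquad
\mu=m-\overline m\mathbf 1,
\qquad
\overline m=\frac1k\sum_am_a,
\]
with $m$ as in (b).
The kernel $P_L$ acts on $\psi_m$ by the factor $e^{-2\pi^2\|\mu\|^2/L^2}=e^{-kz(m)^2/(2L^2)}$.
Replacing $v$ with $\Pi v$ replaces $y$ with $(y_2,\ldots,y_k,y_1+L)-(L/k)\mathbf 1$.
Since $\sum_a\mu_a=0$, this multiplies $\psi_m$ by $(-1)^{k-1}e^{-2\pi i\overline m}$.
Expanding $P_L$ in eigenfunctions and taking real parts gives
\[
\Psi(L)=k\sum_m\omega(m)e^{-kz(m)^2/(2L^2)},
\qquad
\Pr(\Lambda_{k,1}<x)=\int_0^\infty\Psi(L)\frac{e^{-(L-kx)^2/(2k)}}{\sqrt{2\pi k}}\,dL.
\]
We evaluate the last expression and its derivative at $x=0$, using $L=\sqrt k\,s$ and
\[
\int_0^\infty e^{-(s^2+z^2/s^2)/2}\,ds=\sqrt{\frac\pi2}\,e^{-z},
\qquad
\int_0^\infty se^{-(s^2+z^2/s^2)/2}\,ds=zK_1(z).
\]
Both right-hand sides are summable over $m$, which justifies integrating term by term.
This proves the formulas for $q_{k,1}$ and $c_{k,1}$.

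The proof of (a) is longer.
We couple the walks with the Brownian motions so that $M^*-M$ is close to $1$ on average.
Near the time of the maximum, the $j$th largest margin usually belongs to a single district, and the reflection principle shows that $M$ behaves like $M^*$ rounded down to a lattice of spacing $2$.
The main difficulty is to control the cases in which several districts are nearly tied.

\section{Proof of the main result}

We first prove (a).
Here $k$ and $j$ are fixed, $n$ is large, and positive constants $c,C$ may depend on $k$ and change from line to line.
The notation $\tO$ hides powers of $\log n$, and a quantity is \textbf{negligible} if it is $O(n^{-A})$ for every $A$.
Put
\[
h=h_n,\qquad w=\frac{\sqrt n}{\log n},\qquad b=e^{\sqrt{\log n}},\qquad r=\sqrt b\,\log n.
\]
Then $b=n^{o(1)}$, but $b$ exceeds every fixed power of $\log n$.
Since $\Pr(M^*\geq h)=q_{k,j}-hc_{k,j}/\sqrt n+O(1/n)$, our task is to compare $\Pr(M\geq h)$ with $\Pr(M^*\geq h)$.

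\medskip
\noindent\textbf{Smoothing.}
The $t$th votes of the $k$ rows form a \textbf{column}.
Every district in every map contains exactly one vote from each column, so a unanimous column adds its sign to every $X_a(t)$.
Condition on which columns are unanimous and on the votes in the other columns.
Then $M$ is a constant plus a sum of independent signs, one for each unanimous column.
Hence
\[
|\E e^{i\theta M}|\leq\big(1-2^{1-k}(1-\cos\theta)\big)^n\leq e^{-cn\theta^2},
\qquad 0\leq\theta\leq\pi/2.
\]
Similarly, the independent summand $Z$ gives $|\E e^{i\theta M^*}|\leq e^{-cn\theta^2}$ for all $\theta$.
Since $M+1-h$ is odd, Fourier inversion gives
\begin{align*}
\Pr(M\geq h)&=\frac12+\frac1\pi\int_0^{\pi/2}\frac{\E\sin(\theta(M+1-h))}{\sin\theta}\,d\theta,\\
\Pr(M^*\geq h)&=\frac12+\frac1\pi\int_0^\infty\frac{\E\sin(\theta(M^*-h))}{\theta}\,d\theta.
\end{align*}
Fix a smooth even function $\chi$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$, and define
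\[
g(x)=\frac12+\frac1\pi\int_0^\infty\chi(w\theta)\frac{\sin(\theta(x-h))}\theta\,d\theta.
\]
Then $g'$ is a rescaled Schwartz function, so
\[
\|g\|_\infty\leq C,\qquad\|g'\|_1\leq C,\qquad\|g'\|_\infty\leq C/w,\qquad\|g''\|_\infty\leq C/w^2.
\]
Frequencies above $1/w$ contribute negligibly, and $1/\sin\theta-1/\theta=O(\theta)$.
It follows that $\Pr(M\geq h)=\E g(M+1)+O(1/n)$ and $\Pr(M^*\geq h)=\E g(M^*)+O(1/n)$.
It now suffices to prove
\begin{equation}
\label{eq.goal}
\E g(M^*)-\E g(M+1)=O\big(n^{-1/2}(\log n)^{-1/4}\big).
\end{equation}

\medskip
\noindent\textbf{Coupling.}
Bisect $[0,n]$ repeatedly, rounding midpoints down to integers, until all pieces have length between $b$ and $3b$.
The final pieces are \textbf{blocks}, their endpoints are \textbf{nodes}, and the \textbf{skeleton} $\cS$ records the values of all $S_a$ at the nodes.
The skeleton is \textbf{regular} if, over every interval that occurs in the bisection, the increment of each $S_a$ has size at most $3\sqrt{\ell\log n}$, where $\ell$ is the length of the interval.
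By Hoeffding's inequality, this fails with probability $O(n^{-3})$.

We couple $S$ and $W$ at the nodes by Lemma~\ref{lem.nodes}.
Given the values at the nodes, we may couple the bridges between them in any way that respects their conditional laws.
Call an outcome \textbf{tame} if the skeleton is regular and, on each block and for each $a$, both $X_a$ and $Y_a$ stay within $r$ of the value of $X_a$ at the left node.
Given a regular skeleton, tameness fails with negligible probability, however the bridges are coupled.
Indeed, the errors at the nodes are $O(\log n)$, a walk or Brownian bridge moves by $r/10$ within a block with probability at most $Ce^{-c\log^2n}$, and conditioning a walk on a regular increment costs a factor of at most $n^C$.

Let $M_\circ$ be the maximum of $f(X(t))$ over left nodes $t$.
A block with left node $t$ is \textbf{active} if $f(X(t))\geq M_\circ-2r$.
It is \textbf{clean} if the $j$th largest coordinate of $X(t)$ differs from each of the other $k-1$ coordinates by more than $2r$.
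The function $f$ is $1$-Lipschitz in the sup norm.
In a tame outcome, therefore, $M$ and $M^*$ are within $r$ of $M_\circ$, and both are attained in active blocks.
Let $J$ be the number of active blocks.
The skeleton is \textbf{good} if it is regular, $J\leq b^{1/10}$, and every active block is clean.

For good skeletons, we couple the bridges by Lemma~\ref{lem.good}.
Their contribution to \eqref{eq.goal} is $\tO(b^{-3/10}n^{-1/2})$.

For the other regular skeletons, we apply the following result independently in each row and block.
By Theorem~1.4 in~\cite{Chatterjee}, there are absolute constants $C,\lambda_0>0$ such that a uniformly random $\pm1$ path $S$ from $0$ to $A$ of length $\ell\geq2$ can be coupled with a Brownian bridge $\beta$ from $0$ to $0$ of duration $\ell$ so that
\[
\E\exp\Big(\lambda\max_{t\in\{0,\ldots,\ell\}}|S(t)-tA/\ell-\beta(t)|\Big)\leq\ell^Ce^{C\lambda^2A^2/\ell},
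\qquad0<\lambda<\lambda_0.
\]
Let $\Gamma$ be $1$ plus the supremum of $\|Y(t)-X(\lfloor t\rfloor)\|_\infty$ over active blocks, so that $|M^*-M-1|\leq\Gamma$ in a tame outcome.
On one block, this distance is at most a constant plus a sum of boundedly many terms.
Each term is an error at a node, an error in the above coupling, or the largest oscillation of a bridge over a unit interval.
Take $\lambda=(\log n)^{-1/4}$, so that $\lambda^2\log n=\log b$.
Regularity, Lemma~\ref{lem.nodes} and H\"older's inequality give $\E[e^{\lambda\Gamma}\mid\cS]\leq Jb^C$.
If $x$ is a sufficiently large constant multiple of $(\log n)^{3/4}$, then
\[
\E[(\Gamma-x)_+\mid\cS]\leq\lambda^{-1}e^{-\lambda x}Jb^C\leq J/b.
\]
In a tame outcome, Taylor's theorem gives
\[
|g(M^*)-g(M+1)|\leq x|g'(M^*)|+\frac Cw(\Gamma-x)_++\frac{Cr^2}{w^2}.
\]
Since $\E J=\tO(1)$ by Lemma~\ref{lem.active}, the last two terms contribute $\tO(b^{-1}n^{-1/2})$.

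For the first term, let $\cT$ be the event that, at some time, three coordinates of $Y$ lie in an interval of length $n^{1/4}$.
By Lemmas~\ref{lem.active} and~\ref{lem.ties}, the tame outcomes outside $\cT$ whose skeleton is not good have probability $\tO(b^{-1/10})$.
They contribute $\tO(b^{-1/10}n^{-1/2})$.
Finally, $Z$ is independent of the pair $(\mathbf 1_{\cT},M^*-Z)$ and has density at most $C/\sqrt n$, so Lemma~\ref{lem.ties} gives
\[
x\,\E\big[|g'(M^*)|\mathbf 1_{\cT}\big]
\leq\frac{Cx\|g'\|_1}{\sqrt n}\Pr(\cT)
=O\big(n^{-1/2}(\log n)^{-1/4}\big).
\]
Outcomes that are not tame contribute $O(n^{-3})$.
This proves \eqref{eq.goal}, and hence (a).

\medskip
We turn to (c), where all constants are absolute.
Write $p=p_n$, $d=j-kp$ and $T=\Pr(B_{k,n}\geq j)$.
Let $I_a(t)$ be the indicator that $X_a(t)>0$, and put $N(t)=\sum_aI_a(t)$.
Then $N$ is stationary with period $n$, each $N(t)$ is distributed as $B_{k,n}$, and $D_{k,n}=\max_tN(t)$.
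In particular,
\begin{equation}
\label{eq.trivial}
T\leq\Pr(D_{k,n}\geq j)\leq nT.
\end{equation}
If $k$ is bounded or $u\leq1$, then $u\leq C$ and $T\geq c$, and we are done.
We therefore assume that $k$ is large and $u=d/\sqrt k\geq1$.

For $\nu\in[0,1]$, let $\Pr_\nu$ denote the law with independent rows in which each row is conditioned to have positive sum with probability $\nu$, and to have nonpositive sum otherwise.
Put
\[
\gamma_\nu(t)=\E_\nu[I_a(t)-I_a(0)],
\qquad
G(t)=N(t)-N(0)-k\gamma_{N(0)/k}(t).
\]
Lemma~\ref{lem.drift} controls the drift $\gamma_\nu$, and Lemma~\ref{lem.chain} controls the fluctuation $G$.

\medskip
\noindent\textbf{Lower bound.}
For $j\leq i\leq k$, we have
\[
\frac{\Pr(N(0)=i+1)}{\Pr(N(0)=i)}\leq\frac{(k-j)p}{j(1-p)}\leq1-\frac dk,
\]
and so $\Pr(N(0)\geq j+x)\leq e^{-xd/k}T$ for $x\geq0$.
Let $1\leq t\leq c_0n$, with $c_0$ from Lemma~\ref{lem.drift}.
If $N(0)\geq j$, that lemma gives $k\gamma_{N(0)/k}(t)\leq-2x$ with $x=cd\sqrt{t/n}$.
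If also $N(t)\geq j$, then $N(0)\geq j+x$ or $G(t)\geq x$.
Applying Lemma~\ref{lem.chain}(a) with $\lambda$ a small multiple of $d/k$, we obtain
\[
\Pr\big(N(0)\geq j,\ N(t)\geq j\big)\leq Ce^{-cu^2\sqrt{t/n}}\,T.
\]
Choose a constant $A$ such that $\sum_{i\geq1}Ce^{-c\sqrt{Ai}}\leq1/2$, and consider the multiples of $\lceil An/u^4\rceil$ in $[0,c_0n]$.
There are at least $c\min\{n,u^4\}$ of them.
By Bonferroni's inequality, $\Pr(D_{k,n}\geq j)$ is at least $T/2$ times their number, as desired.

\medskip
\noindent\textbf{Upper bound.}
Fix a small absolute constant $\varepsilon>0$, to be chosen below.
By \eqref{eq.trivial}, we may assume $n\geq u^4/\varepsilon^4$.
By stationarity, it suffices to find an integer $\ell\geq\varepsilon^4n/(2u^4)$ such that
\begin{equation}
\label{eq.window}
\Pr\Big(\max_{0\leq t\leq\ell}N(t)\geq j\Big)\leq CT.
\end{equation}

First suppose $d\geq\varepsilon k$.
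Then $k^2\leq u^4/\varepsilon^4\leq n$, and we take $\ell=\lfloor n/k^2\rfloor$.
Put $R_a=\sqrt\ell+\max_{t\leq\ell}|S_a(t)|$, and condition on the first $\ell$ votes of every row.
The indicators $\max_{t\leq\ell}I_a(t)$ are then independent.
Their success probabilities are within $C(R_a+R_{a+1})/\sqrt n$ of $p$, because $S_a(n)-S_a(\ell)$ has atoms of size at most $C/\sqrt n$.
Hence their joint law has density at most $\exp(C\sum_aR_a/\sqrt n)$ with respect to that of independent Bernoulli$(p)$ variables.
The variables $R_a/\sqrt\ell$ are independent and uniformly subgaussian, so the expectation of this bound is at most $\exp(Ck\sqrt{\ell/n})\leq C$.
This gives \eqref{eq.window}.

Now suppose $d<\varepsilon k$.
Put $\sigma=\varepsilon k/d$, and let $\ell$ be the largest power of $2$ not exceeding $\varepsilon^4n/u^4$.
Then $1\leq\sigma\leq d$ and $k\sqrt{\ell/n}\leq\sigma^2$.
If $N(0)=j-y$ with $y\geq1$, then for $t\leq\ell$ and small $\varepsilon$, Lemma~\ref{lem.drift} gives
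\[
k|\gamma_{N(0)/k}(t)|\leq C(d+y)\varepsilon^2/u^2\leq\sigma+y/2.
\]
For $N$ to reach $j$ by time $\ell$, the process $G$ must therefore reach $y/2-\sigma$.
By Lemma~\ref{lem.chain}(b), this has conditional probability at most $Ce^{-cy/\sigma}$.
On the other hand,
\[
\frac{\Pr(N(0)=i-1)}{\Pr(N(0)=i)}=\frac{i(1-p)}{(k-i+1)p}\leq e^{Cd/k}=e^{C\varepsilon/\sigma},
\qquad1\leq i\leq j+d.
\]
It follows that $\Pr(N(0)=j-y)\leq e^{C\varepsilon y/\sigma}\Pr(N(0)=j)$ and $T\geq c\sigma\Pr(N(0)=j)$.
These constants do not depend on $\varepsilon$.
For small enough $\varepsilon$, the left-hand side of \eqref{eq.window} is thus at most
\[
T+\frac{CT}\sigma\sum_{y\geq1}e^{-(c-C\varepsilon)y/\sigma}\leq CT.
\]
This completes the proof of Theorem~\ref{thm.main}.

\section{Lemmata}

Lemmas~\ref{lem.nodes}--\ref{lem.good} use the notation from the proof of (a).
We will need the following consequence of Stirling's formula.
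If $S$ is a simple random walk, $b\leq\ell\leq n$, $A\equiv\ell\pmod2$ and $|A|\leq C\sqrt\ell\log n$, then
\begin{equation}
\label{eq.lclt}
\Pr(S(\ell)=A)=\frac2{\sqrt{2\pi\ell}}e^{-A^2/(2\ell)}\big(1+\tO(1/\ell)\big).
\end{equation}

\begin{lemma}
\label{lem.nodes}
The values of $S$ and $W$ at the nodes can be coupled so that, given any regular skeleton, each error $\eta=W_a(t)-S_a(t)$ at a node satisfies
\[
|\eta|\leq C\log n,
\qquad
\E[\eta\mid\cS]=\tO(b^{-1/2}),
\qquad
\E[e^{\lambda\eta}\mid\cS]\leq Ce^{C\lambda^2\log n}\quad(|\lambda|\leq1).
\]
\end{lemma}

\begin{proof}
We apply the dyadic quantile construction of~\cite{KMT} independently in each row, and we drop the index $a$.
When an interval $[t,t']$ of length $\ell$ is split at $s$, the deviation of $W(s)$ from the linear interpolation of $W(t)$ and $W(t')$ is a centered Gaussian variable $\xi$ of variance $\sigma^2=(s-t)(t'-s)/\ell=\Theta(\ell)$.
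Define the corresponding deviation $x$ of $S(s)$ to be the quantile transform of $\xi$ for its conditional law given $S(t)$ and $S(t')$.
The construction starts in the same way, with $\xi=W(n)$, $x=S(n)$ and $\sigma^2=\ell=n$.
The variables $\xi$ are independent, and fixing the skeleton amounts to confining each of them to an interval.
They are therefore still independent given $\cS$.

Suppose the skeleton is regular, so that $|x|\leq C\sigma\sqrt{\log n}$.
By \eqref{eq.lclt}, each possible deviation $x'$ with $|x'|\leq\sigma\log n$ has conditional probability
\[
\big(1+\tO(1/\ell)\big)\Pr\big(x'-1\leq N(0,\sigma^2)\leq x'+1\big).
\]
Both laws give negligible mass to larger deviations, while the Gaussian tails at $x\pm1$ are at least $n^{-C}$.
Hence the upper and lower tails of the two laws at $x\pm1$ agree up to a factor $1+\tO(1/\ell)$.
The logarithmic derivative of the smaller Gaussian tail has size at least $c/\sigma$.
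The interval confining $\xi$ therefore has endpoints $x\pm1+\tO(\ell^{-1/2})$.
On this interval, the Gaussian density varies by a factor $1+\tO(\ell^{-1/2})$.
Thus $|\xi-x|\leq2$ and $\E[\xi-x\mid\cS]=\tO(b^{-1/2})$.

Each error $\eta$ is a linear combination of $O(\log n)$ of the differences $\xi-x$, with deterministic coefficients in $[0,1]$.
This gives the first two claims, and Hoeffding's lemma gives the third.
\end{proof}

\begin{lemma}
\label{lem.active}
If $(k,j)\neq(2,2)$, then $\E J=\tO(1)$.
\end{lemma}

\begin{proof}
In a tame outcome, the left node $t$ of an active block satisfies $f(X(t))\geq M-3r$, so it suffices to count such nodes.
Call $x\in\mathbb R^k$ \textbf{improvable} if $f(x+v)\geq f(x)+5r$ for some $v\in H$ with $\|v\|_\infty\leq5kr$.
If $j<k$, then every $x$ is improvable: take $5(k-1)r$ from its smallest coordinate and add $5r$ to each of the others.
If $j=k\geq3$, we may take from the largest coordinate instead, unless all coordinates lie within $5kr$ of each other.
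The coordinates of $X(t)$ are independent, with atoms of size $O(1/\sqrt n)$.
Hence $X(t)$ fails to be improvable with probability $O(r^2/n)$, and the expected number of such nodes is $O(r^2/b)=\tO(1)$.

To count the other nodes, fix an integer vector $x\in[-n,n]^k$ and an integer $z\in[-n,n]$.
The process $x+X(t)-X(0)$, $0\leq t\leq n$, is a centered random walk whose covariance is nondegenerate on $H$.
Suppose it is at an improvable point where $f\geq z-3r$.
By the central limit theorem, its increment over the next $\lceil r^2\rceil$ steps is within $r$ of the corresponding $v$ with probability at least $c$, and in that case $f$ exceeds $z$.
By the strong Markov property, the probability that it makes more than $\lceil\log^2n\rceil$ such visits, at least $\lceil r^2\rceil$ steps apart, without $f$ ever exceeding $z$ is at most $(1-c)^{\log^2n}$.
A union bound over $x$ and $z$ allows us to take $x=X(0)$ and $z=M$.
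Outside a negligible event, the nodes in question are thus covered by $O(\log^2n)$ intervals of length $\lceil r^2\rceil$, each containing $\tO(1)$ nodes.
\end{proof}

\begin{lemma}
\label{lem.ties}
We have $\Pr(\cT)=O(1/\log n)$.
If $(k,j)\neq(2,2)$, then the tame outcomes outside $\cT$ in which some active block is not clean have probability $O(n^{-1/30})$.
\end{lemma}

\begin{proof}
Put $R=n^{1/4}$.
The processes $Y(s)-Y(0)$ and $Y(-s)-Y(0)$, $0\leq s\leq n/4$, are independent, and each is distributed as $Q(s)=(W_{a+1}(s)-W_a(s))_a$.
Both are determined by the $\sigma$-field $\mathcal F$ generated by the increments of $W$ on $[0,n/4]$ and $[3n/4,n]$.
Given $\mathcal F$, the vector $Y(0)$ is Gaussian with covariance $(n/2)I$.

If $k=2$, then $\cT$ is empty.
Otherwise, fix distinct $a,a',a''$ and consider $(Y_a-Y_{a'},Y_a-Y_{a''})$ on $[0,n/4]$.
Its increments form a nondegenerate planar Brownian motion, and its starting point has density at most $C/n$ given $\mathcal F$.
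Let $\kappa(x)$ be the probability that this motion, started at $x$, meets the disk of radius $2R$ about the origin by time $n/4$.
From any point of the disk, the expected time spent in the disk during the next $n/4$ units of time is at least $cR^2\log n$.
The expected time spent there during $[0,n/2]$, integrated over all starting points, is $O(nR^2)$.
Hence $\int\kappa(x)\,dx=O(n/\log n)$.
Multiplying by $C/n$, and using stationarity and a union bound, gives the first claim.

For the second claim, we bound the probability for one block and multiply by $n/b$.
In a tame outcome, the left node $t$ of an active block that is not clean satisfies
\begin{equation}
\label{eq.tie}
M^*\leq f(Y(t))+4r,
\qquad
|Y_a(t)-f(Y(t))|\leq4r,
\qquad
|Y_{a'}(t)-f(Y(t))|\leq4r
\end{equation}
for some $a\neq a'$.
By stationarity, we may take $t=0$ when estimating the probability of \eqref{eq.tie} outside $\cT$.
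Let $\zeta$ be the minimum of $\sqrt n$ and the distances $|Y_{a''}(0)-Y_a(0)|$ for $a''\notin\{a,a'\}$.
Outside $\cT$, \eqref{eq.tie} forces $\zeta\geq R/2$, so $\rho\leq\zeta<2\rho$ for some $\rho\in\{R/2,R,2R,\ldots\}$ with $\rho\leq\sqrt n$.
The conditional law of $Y(0)$ gives
\begin{equation}
\label{eq.density}
\Pr\big(|Y_a(0)-Y_{a'}(0)|\leq8r,\ \zeta<2\rho\bigm|\mathcal F\big)\leq Cr\rho/n.
\end{equation}

Put $\tau=\rho^2/\log^2n$.
Outside a negligible event, no coordinate of $Y$ moves from its initial value by more than $\rho/2$ during $[-\tau,\tau]$.
At least $j$ coordinates of $Y(0)$ are at least $f(Y(0))$.
Those with index outside $\{a,a'\}$ are at least $Y_a(0)+\rho$, so they exceed $M^*$ throughout $[-\tau,\tau]$.
Consequently, $Y_a$ and $Y_{a'}$ never exceed $M^*$ simultaneously during this interval.
By \eqref{eq.tie}, both the forward and the backward copy of $(Q_a,Q_{a'})$ must avoid the quadrant $(8r,\infty)^2$ up to time $\tau$.

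If $k\geq3$, the correlation of $Q_a$ and $Q_{a'}$ is $0$ or $-1/2$.
A linear map then turns the pair into standard planar Brownian motion, and the complement of the quadrant into a wedge of angle $\alpha\leq5\pi/3$.
From a fixed starting point, planar Brownian motion stays in a wedge of angle $\alpha$ up to time $s$ with probability $O(s^{-\pi/(2\alpha)})$~\cite{Spitzer,BS}.
By scaling, each copy avoids the quadrant with probability $O((r/\sqrt\tau)^{3/5})$.
If $(k,j)=(2,1)$, then each copy of $Q_a$ must itself stay at most $8r$, which has the smaller probability $O(r/\sqrt\tau)$.
The forward and backward events are independent and belong to $\mathcal F$.
Combining with \eqref{eq.density}, the total probability is, up to a negligible term, at most
\[
\frac nb\sum_\rho\frac{Cr\rho}n\Big(\frac{r\log n}\rho\Big)^{6/5}
=\tO\big((r/R)^{1/5}\big)
=O(n^{-1/30}).
\qedhere
\]
\end{proof}

\begin{lemma}
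\label{lem.good}
For every good skeleton, the bridges can be coupled so that
\[
\E\big[g(M^*)-g(M+1)\bigm|\cS\big]=\tO(b^{-3/10}n^{-1/2}).
\]
\end{lemma}

\begin{proof}
We condition on $\cS$ throughout.
Consider the $i$th active block, of length $\ell$, and let $a$ index the $j$th largest coordinate of $X$ at its left node.
Let $M_i$ and $M_i^*$ be the maxima of $X_a$ and $Y_a$ on this block.
Since active blocks are clean, $M=\max_iM_i$ and $M^*=\max_iM_i^*$ in every tame outcome.
At negligible cost, we may therefore replace $M$ and $M^*$ with these two maxima.

Let $y,y'$ be the values of $X_a$ at the ends of the block.
Let $A,A'$ be the increments of $S_{a+1},S_a$ over it, so that $y'-y=A-A'$.
Put $z_0=\max\{y,y'\}$, and take $z\in z_0+2\mathbb Z$ with $z_0\leq z\leq z_0+r$.
The steps of $X_a$ lie in $\{0,\pm2\}$, so it cannot jump over $z$.
Exchanging the two rows after the first visit to $z$ and then applying \eqref{eq.lclt} gives
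\begin{align}
\Pr(M_i\geq z)
\nonumber&=\frac{\Pr(S(\ell)=A+z-y')\Pr(S(\ell)=A'-z+y')}{\Pr(S(\ell)=A)\Pr(S(\ell)=A')}\\
\label{eq.reflect}&=e^{-(z-y)(z-y')/\ell}\big(1+\tO(1/b)\big),
\end{align}
where $S$ on the right is an unconditioned walk.
In particular, the atoms of $M_i$ have size $\tO(b^{-1/2})$.

For real $z\geq z_0$, the function $e^{-(z-y)(z-y')/\ell}$ is the tail of the maximum of a Brownian bridge from $y$ to $y'$ with duration $\ell$ and variance $2$ per unit time.
This maximum is distributed as
\[
F(y,y',E)=\tfrac12\Big(y+y'+\sqrt{(y-y')^2+4\ell E}\Big),
\]
where $E$ is a standard exponential variable.
Let $U_i$ be uniform on $[0,2]$ and independent of everything else.
The tail of $M_i+U_i$ linearly interpolates the values $\Pr(M_i\geq z)$, and the Brownian tail has second derivative $\tO(1/b)$ on $[z_0,z_0+r]$.
By \eqref{eq.reflect}, the two tails differ by $\tO(1/b)$ on this interval, and their integrals beyond it are negligible.
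The quantile coupling therefore gives a standard exponential variable $E_i$, determined by $M_i+U_i$, such that
\[
\E\big|F(y,y',E_i)-M_i-U_i\big|=\tO(b^{-1/2}).
\]
The triples $(M_i,U_i,E_i)$ are independent of each other and of the errors at the nodes.

The values of $Y_a$ at the ends of the block are $y+\delta_i$ and $y'+\delta_i'$.
By Lemma~\ref{lem.nodes}, $\delta_i$ and $\delta_i'$ have size $O(\log n)$ and mean $\tO(b^{-1/2})$.
We set $M_i^*=F(y+\delta_i,y'+\delta_i',E_i)$, which has the correct law given the values at the nodes.
We then sample the Brownian bridges conditionally on these maxima.
The partial derivatives of $F$ in $y$ and $y'$ are nonnegative and sum to $1$.
Its second derivatives in these variables are $O((\ell E_i)^{-1/2})$, and $\E E_i^{-1/2}<\infty$.
Taylor's theorem therefore gives
\[
M_i^*=M_i+V_i+R_i,
\qquad
V_i=U_i+\beta_i\delta_i+(1-\beta_i)\delta_i',
\qquad
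\E|R_i|=\tO(b^{-1/2}),
\]
where $\beta_i\in[0,1]$ is determined by $E_i$.
Observe that $|V_i|\leq C\log n$ and
\[
\E[V_i\mid M_1,\ldots,M_J]=1+\tO(b^{-1/2}).
\]

Let $\iota$ be the first index that maximizes $M_i$.
It also maximizes $M_i+V_i$ unless two of the $M_i$ are within $2C\log n$ of each other, which has probability $\tO(J^2b^{-1/2})$.
Even then, it falls short by only $O(\log n)$.
Since $J\leq b^{1/10}$, we conclude that $\E|M^*-M-V_\iota|=\tO(b^{-3/10})$.
Hence
\[
\E\big[g(M^*)-g(M+1)\big]
=\E\big[g'(M+1)(V_\iota-1)\big]+\tO\Big(\frac{b^{-3/10}}w+\frac1{w^2}\Big).
\]
Conditioning on $M_1,\ldots,M_J$ shows that the first term is $\tO(b^{-1/2}/w)$, which gives the result.
\end{proof}

The last two lemmas use the notation from the proof of (c), and their constants are absolute.

\begin{lemma}
\label{lem.drift}
Let $\nu\in[0,1]$ and $1\leq t\leq n/2$.
\begin{itemize}
\item[(a)]
Under $\Pr_\nu$, the indicator $I_a$ is nonconstant on a given subinterval of $[0,n]$ of length $t$ with probability at most $C\sqrt{t/n}$.
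\item[(b)]
We have $|\gamma_\nu(t)|\leq C|\nu-p|\sqrt{t/n}$.
Moreover, there is a constant $c_0\in(0,1/2]$ such that $\gamma_\nu(t)\leq-c(\nu-p)\sqrt{t/n}$ whenever $\nu\geq p$ and $t\leq c_0n$.
\end{itemize}
\end{lemma}

\begin{proof}
With respect to the uniform law, row $a$ has density
\[
1+(\nu-p)\phi_a\leq4,
\qquad
\phi_a=\frac{I_a(0)-p}{p(1-p)}.
\]
Since $I_a$ depends on only two rows, it suffices to prove (a) for the uniform law, and then by stationarity for the interval $[0,t]$.
Put $A=S_a(n)-S_a(t)$.
If $I_a$ is nonconstant, then $|A|\leq2\max_{s\leq t}(|S_a(s)|+|S_{a+1}(s)|)$.
The right-hand side has mean $O(\sqrt t)$ and is independent of $A$, whose atoms have size $O(1/\sqrt n)$.
This proves (a).

For (b), put $\xi=I_a(t)-I_a(0)$.
Under the uniform law, $\E\xi=0$, and so
\[
\gamma_\nu(t)=(\nu-p)\bigg(-\frac{\Pr(\xi=-1)}{p(1-p)}+\E\Big[\xi\big(1+(\nu-p)\phi_a\big)\phi_{a+1}\Big]\bigg).
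\]
We have $\xi=-1$ whenever $S_a(t)\geq\sqrt t$, $S_{a+1}(t)\leq-\sqrt t$ and $-\sqrt t<A\leq\sqrt t$.
Together with (a), this gives $\Pr(\xi=-1)=\Theta(\sqrt{t/n})$.
In the last expectation, we may replace $\phi_{a+1}$ with its conditional mean given the first $t$ votes of row $a+1$.
By the same bound on atoms, this conditional mean has size at most $C(|S_{a+1}(t)|+\sqrt t)/\sqrt n$.
By (a) and the Cauchy--Schwarz inequality, the expectation is $O((t/n)^{3/4})$.
Both claims follow.
\end{proof}

\begin{lemma}
\label{lem.chain}
Let $k\geq20$.
\begin{itemize}
\item[(a)]
If $1\leq t\leq n/2$ and $|\lambda|\leq1$, then $\E[e^{\lambda G(t)}\mid N(0)]\leq C\exp(C\lambda^2k\sqrt{t/n})$.
\item[(b)]
If $\sigma\geq1$ and $\ell\leq n/2$ is a power of $2$ with $k\sqrt{\ell/n}\leq\sigma^2$, then for every real $x$,
\[
\Pr\Big(\max_{0\leq t\leq\ell}|G(t)|\geq x\Bigm|N(0)\Big)\leq Ce^{-cx/\sigma}.
\]
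\end{itemize}
\end{lemma}

\begin{proof}
Condition on $N(0)=k\nu$.
The conditional law of any $m\leq k/2$ rows has bounded density with respect to their law under $\Pr_\nu$.
Indeed, this density is an atom of the binomial distribution with parameters $(k-m,\nu)$ divided by the largest atom of the one with parameters $(k,\nu)$.
Both distributions have largest atom $\Theta((1+k\nu(1-\nu))^{-1/2})$.

Suppose $\xi_a\in\{0,\pm1\}$ is a function of rows $a$ and $a+1$, with $\Pr_\nu(\xi_a\neq0)\leq\delta$ for each $a$.
Split $\{1,\ldots,k-1\}$ into residue classes modulo $5$, and let $\{k\}$ be a sixth class.
The variables in one class depend on disjoint pairs of rows, and on at most $k/2$ rows in total.
For $|\lambda|\leq1$, we also have $\E_\nu e^{6\lambda(\xi_a-\E_\nu\xi_a)}\leq e^{C\lambda^2\delta}$.
H\"older's inequality over the six classes therefore gives
\begin{equation}
\label{eq.mgf}
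\E\Big[\exp\Big(\lambda\sum_a(\xi_a-\E_\nu\xi_a)\Big)\Bigm|N(0)=k\nu\Big]\leq Ce^{C\lambda^2k\delta}.
\end{equation}
Taking $\xi_a=I_a(t)-I_a(0)$ and applying Lemma~\ref{lem.drift}(a) proves (a).

For (b), all expectations are conditional on $N(0)$.
Let $2^m$ be the largest power of $2$ not exceeding $\min\{\ell,\sigma^4\}$.
For $0\leq i\leq m$, divide $[0,\ell]$ into $2^i$ equal intervals, and let $A_i$ be the largest absolute increment of $G$ over one of them.
On such an interval, Lemma~\ref{lem.drift}(a) allows $k\delta=C\sigma^22^{-i/2}$ in \eqref{eq.mgf}.
With $\lambda_i=2^{i/4}/\sigma\leq1$, we obtain
\begin{equation}
\label{eq.level}
\E e^{\lambda_iA_i}\leq C2^i.
\end{equation}

If $2^m=\ell$, put $A_{m+1}=0$.
Otherwise, let $A_{m+1}$ be the largest oscillation of $G$ within an interval at level $m$.
In this case $2^m>\sigma^4/2$, so $k\delta\leq C$ on each such interval.
The oscillation there is at most $C$ plus the number of nonconstant indicators $I_a$, and \eqref{eq.mgf} applies to this number as well.
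In either case, \eqref{eq.level} holds for $i=m+1$ with $\lambda_{m+1}=\lambda_m$.

Finally, $\max_{t\leq\ell}|G(t)|\leq\sum_iA_i$.
Put $\lambda=(\sum_i1/\lambda_i)^{-1}$, so that $\lambda\geq c/\sigma$ and $\lambda/\lambda_i\leq C2^{-i/4}$.
H\"older's inequality gives
\[
\E\exp\Big(\lambda\sum_iA_i\Big)\leq\prod_i(C2^i)^{\lambda/\lambda_i}\leq C,
\]
and Markov's inequality completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ajne}
B.~Ajne, A simple test for uniformity of a circular distribution, Biometrika 55 (1968) 343--354.

\bibitem{AM}
B.~Alexeev, D.~G.~Mixon, Partisan gerrymandering with geographically compact districts, arXiv:1712.05390.

\bibitem{AGP}
S.~Asmussen, P.~Glynn, J.~Pitman, Discretization error in simulation of one-dimensional reflecting Brownian motion, Ann.\ Appl.\ Probab.\ 5 (1995) 875--896.

\bibitem{BS}
R.~Ba\~nuelos, R.~G.~Smits, Brownian motion in cones, Probab.\ Theory Related Fields 108 (1997) 299--319.

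\bibitem{Berard}
P.~B\'erard, Spectres et groupes cristallographiques I: Domaines euclidiens, Invent.\ Math.\ 58 (1980) 179--199.

\bibitem{Chatterjee}
S.~Chatterjee, A new approach to strong embeddings, Probab.\ Theory Related Fields 152 (2012) 231--264, arXiv:0711.0501.

\bibitem{DTW}
D.~Denisov, A.~Tarasov, V.~Wachtel, Corrected diffusion approximation for random walks conditioned to stay positive, arXiv:2602.18120.

\bibitem{HW}
D.~G.~Hobson, W.~Werner, Non-colliding Brownian motions on the circle, Bull.\ London Math.\ Soc.\ 28 (1996) 643--650.

\bibitem{Keener}
R.~Keener, Improving Brownian approximations for boundary crossing problems, arXiv:1301.7625.

\bibitem{Kennedy}
T.~Kennedy, The first order correction to the exit distribution for some random walks, arXiv:1509.01616.

\bibitem{KMT}
J.~Koml\'os, P.~Major, G.~Tusn\'ady, An approximation of partial sums of independent RV's, and the sample DF.~I, Z.\ Wahrsch.\ Verw.\ Gebiete 32 (1975) 111--131.

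\bibitem{Pickands}
J.~Pickands III, Upcrossing probabilities for stationary Gaussian processes, Trans.\ Amer.\ Math.\ Soc.\ 145 (1969) 51--73.

\bibitem{Shepp}
L.~A.~Shepp, First passage time for a particular Gaussian process, Ann.\ Math.\ Statist.\ 42 (1971) 946--951.

\bibitem{SS}
L.~A.~Shepp, D.~Slepian, First-passage time for a particular stationary periodic Gaussian process, J.\ Appl.\ Probab.\ 13 (1976) 27--38.

\bibitem{Siegmund}
D.~Siegmund, Corrected diffusion approximations in certain random walk problems, Adv.\ Appl.\ Probab.\ 11 (1979) 701--719.

\bibitem{Spitzer}
F.~Spitzer, Some theorems concerning 2-dimensional Brownian motion, Trans.\ Amer.\ Math.\ Soc.\ 87 (1958) 187--197.

\end{thebibliography}

\end{document}
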